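\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\RM}{RM}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Computing the Distance to the Reed--Muller Code $\RM(m-4,m)$ Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is NP-hard to compute the distance from a Boolean
polynomial on $m$ variables to $\RM(m-4,m)$, or even to approximate it
within some constant factor greater than~1. It follows that minimizing the
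number of $T$ gates in a CNOT$+T$ circuit is NP-hard, even approximately.
The hardness holds for $\RM(m-s,m)$ for every fixed $s\ge4$, whereas the
cases $s\le3$ are known to be easy. Under randomized reductions, the exact
problem for $s=4$ stays hard on polynomials of degree $m-3$. We also
determine what the lower-bound certificates of Dougherty, Mauldin, and
Tiefenbruck can prove. Almost every polynomial of degree $m-3$ has a
certificate of level $\Omega(m^{4/3})$, but the best certificate can miss
the distance by an arbitrarily large amount. These results answer three of
their questions.
\end{abstract}

\section{Introduction}

The Reed--Muller code $\RM(r,m)$ consists of the Boolean polynomials in $m$
variables whose degree does not exceed~$r$. The distance from a
polynomial~$f$ to this code is the least number of values of~$f$ that must
be changed to bring its degree down to~$r$. The largest such distance is
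the covering radius.

We study the codes $\RM(m-s,m)$ with $s$ fixed. Only the terms of~$f$ of
degree greater than $m-s$ affect the distance. Thus $f$ is described by
$O(m^{s-1})$ coefficients, and we measure running times against this
description. The cases $s\le2$ are trivial, and Seroussi and
Lempel~\cite{SL} gave a polynomial-time algorithm for $s=3$.

The next case, $s=4$, has been approached from two sides. Dougherty,
Mauldin, and Tiefenbruck~\cite{DMT} introduced certificates for lower
bounds on the distance when $f$ has degree $m-3$, and used them to show
that the covering radius of $\RM(4,8)$ in $\RM(5,8)$ is~26. Their
certificates have level at most~4, and they gave the exact distance in
every case with $m\le8$. They asked whether certificates of arbitrarily
high level exist, whether certificates always give the exact distance, and
whether the problem is provably hard. Amy and Mosca~\cite{AM} showed that
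minimizing the number of $T$ gates in a quantum circuit of CNOT and $T$
gates is essentially the same problem. This has led to heuristics such
as~\cite{HC} and to exact values for special families~\cite{CH,Maz}. To our
knowledge, the complexity of the problem has remained open; see~\cite{Maz}
for a recent account.

Some related problems are known to be hard. Van de Wetering and
Amy~\cite{vdWA} proved that $T$-count optimization is NP-hard when Hadamard
gates are allowed, in which case a circuit can compute any Boolean
function. H{\aa}stad~\cite{Has} proved that tensor rank over a finite field
is NP-hard, and Swernofsky~\cite{Swe} and Bl\"aser et al.~\cite{BIJL}
extended this to approximation within a factor slightly above~1.
Shitov~\cite{Shi} proved that symmetric tensor rank is NP-hard in
characteristic~0. Our distance is a symmetric tensor rank over~$\F_2$, but
the natural translation from ordinary tensor rank loses a factor of up
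to~8, so these results do not carry over.

In this paper we build (in Sections~\ref{sec:four}--\ref{sec:stars}) small
cosets whose minimum-weight members encode logical constraints. We combine
them (in Section~\ref{sec:hard}) to show that the distance to $\RM(m-s,m)$
is NP-hard to approximate for every fixed $s\ge4$, and that the same is
true of the $T$-count. We then give (in Section~\ref{sec:cocubic}) a
randomized construction that lowers the degree of a polynomial to $m-3$
while raising its distance by a known amount. This carries exact hardness
over to the setting of~\cite{DMT}.

Finally, we show (in Section~\ref{sec:cert}) that the best bound a
certificate can prove is given by a minimum-rank problem. From this we
obtain certificates of level $\Omega(m^{4/3})$ for almost all polynomials
of degree $m-3$, and polynomials for which no certificate is sharp.

\section{Preliminaries}

We identify a Boolean polynomial with its truth table and with its support,
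a subset of $\F_2^m$. The sum of two sets is their symmetric difference.
For a set or multiset~$X$ and a polynomial~$p$, write
$$X[p]=\sum_{x\in X}p(x)\in\F_2.$$
The values $X[p]$ with $\deg p\le r$ are the \emph{moments of degree at
most~$r$}. They all vanish if and only if $X\in\RM(m-r-1,m)$; see
\cite[Chapter~13]{MS} for this and the other standard facts we use.

We call the moments of degree at most~3 the \emph{syndrome} of~$X$, and we
let $w(X)$ be the least size of a set with the same syndrome. Thus $w(X)$
is the distance from $X$ to $\RM(m-4,m)$. The syndrome and the coefficients
of degree at least $m-3$ can be computed from each other, or from a list of
the points of~$X$, in polynomial time.

As in~\cite{DMT}, a polynomial of degree $m-3$ is called \emph{cocubic}.
Its moments of degree at most~2 vanish, so translating it does not change
its syndrome. A 3-dimensional flat (affine subspace) is an example.

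For an affine function~$z$, the \emph{slice} of $X$ at~$z$ is the bilinear
form $(a,b)\mapsto X[zab]$ on affine functions. It depends only on the
syndrome, and its rank is at most the number of points of~$X$ at which
$z=1$. We will also use the fact that restricting a bilinear form to a
subspace of codimension~$k$ lowers its rank by at most~$2k$.

The following proposition says that a set pays two points for each
unnecessary dimension it uses. The step of making two points collide is
familiar from the algorithm of Heyfron and Campbell~\cite{HC}.

\begin{proposition}
\label{prop:merge}
Let $V_0$ be a subspace of $\F_2^m$, and let $Y\subseteq V_0$ have odd
size. If a multiset~$Z$ has the syndrome of~$Y$ and spans a space of
dimension~$d$ modulo~$V_0$, then $|Z|\ge w(Y)+2d$.
\end{proposition}

\begin{proof}
We use induction on~$d$, the case $d=0$ being clear. Let $d>0$. Since $|Z|$
is odd and the sum of the points of~$Z$ lies in~$V_0$, there are
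$p,p'\in Z$ with $p+p'\notin V_0$. Let $\pi$ be a linear map with kernel
$\{0,p+p'\}$ that fixes $V_0$ pointwise. Then $\pi Z$ has the syndrome
of~$Y$ and spans $d-1$ dimensions modulo~$V_0$. Delete the two equal points
$\pi p$ and~$\pi p'$; this does not change the syndrome.

It does not lower the dimension either. If it did, there would be a linear
function~$z$ vanishing on $V_0$ and on all points of~$Z$ except $p$
and~$p'$, where it equals~1. For a linear function~$a$ with
$a(p)\ne a(p')$ we would have $Z[za]=1$ and $Y[za]=0$. So the induction
hypothesis gives $|Z|-2\ge w(Y)+2(d-1)$.
\end{proof}

\section{The 4-variable case}
\label{sec:four}

We use the classical description of $\F_2^4$ as the space of even subsets
of $\{1,\dots,6\}$ modulo complementation. Its fifteen nonzero points are
the \emph{pairs} $12,13,\dots,56$. Let $F_i$ be the set of the five pairs
containing~$i$. No two or four of these sum to zero, so $F_i$ is affinely
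independent.

For $i\ne j$, the set $F_i+F_j$ consists of the points meeting $\{i,j\}$ in
an odd number of elements. This is a 3-dimensional flat. Hence
$F_1,\dots,F_6$ have the same moments of degree at most~2, but they have
six different syndromes.

\begin{lemma}
\label{lem:six}
If $G\subseteq\F_2^4$ has the same moments of degree at most~2 as~$F_1$,
then $|G|\ge5$, with equality only if $G$ is one of $F_1,\dots,F_6$.
\end{lemma}

\begin{proof}
Suppose that $|G|\le5$ and that $G$ is none of the~$F_i$. Each $G+F_i$ is a
nonzero word of $\RM(1,4)$ of weight at most~10, so it has weight~8. Thus
$|G\cap F_i|=(|G|-3)/2$. Every nonzero point lies in two of the~$F_i$, so
summing over~$i$ gives $3(|G|-3)\ge2(|G|-1)$. This says $|G|\ge7$, a
contradiction.
\end{proof}

We will regard a copy of $\F_2^4$ as a variable with six possible states.

\section{Stars}
\label{sec:stars}

A \emph{star} consists of $d+1$ copies of~$\F_2^4$, called \emph{blocks},
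together with distinct pairs $c_1,\dots,c_d$ and arbitrary pairs
$l_1,\dots,l_d$. Block~0 is the \emph{center}, and blocks $1,\dots,d$ are
the \emph{leaves}. An assignment~$\iota$ of states in $\{1,\dots,6\}$ to
the blocks \emph{satisfies} the star if
\begin{equation}
\label{eq:constraint}
\iota(0)\in c_j\quad\text{or}\quad\iota(j)\in l_j
\qquad\text{for each }j=1,\dots,d.
\end{equation}

Let $A$ be the product of the blocks, with points $(y_0,\dots,y_d)$. Embed
the blocks in~$A$ by
$$L_0(y)=(y,0,\dots,0),\qquad L_j(y)=(c_j,0,\dots,0,y+l_j,0,\dots,0),$$
where $y+l_j$ is in position~$j$. The images of $L_0$ and~$L_j$ meet in the
single point $q_j=L_0(c_j)=L_j(l_j)$, and there are no other intersections.
For sets $G_0,\dots,G_d\subseteq\F_2^4$, put
$$S(G)=L_0(G_0)+\sum_{j=1}^d\bigl(L_j(G_j)+\{q_j\}\bigr).$$
The point $q_j$ occurs once, twice, or three times in this sum, and
checking the three cases gives
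\begin{equation}
\label{eq:size}
|S(G)|=\sum_{j=0}^d|G_j|-d+2\,\#\{j\ge1: c_j\notin G_0,\ l_j\notin G_j\}.
\end{equation}
Write $S(\iota)$ for $S(G)$ with $G_j=F_{\iota(j)}$. Then
$|S(\iota)|=4d+5$ exactly when $\iota$ satisfies the star.

A cubic monomial is \emph{mixed} if it involves coordinates from at least
two blocks. By the \emph{visible moments} of a multiset in~$A$ we mean its
moments of degree at most~2 together with its moments on mixed monomials.

\begin{lemma}
\label{lem:star}
The visible moments of $S(\iota)$ do not depend on~$\iota$, and the form
$S(\iota)[ab]$ on affine functions has rank $4d+5$. A multiset $X$ in~$A$
with the same visible moments has at least $4d+5$ points. Equality holds
if and only if $X=S(\iota)$ for a satisfying assignment~$\iota$.
\end{lemma}

\begin{proof}
Changing one state changes $S(\iota)$ by a 3-dimensional flat parallel to
one block. A mixed monomial has degree at most~2 on such a flat, so the
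visible moments are unchanged.

To find the rank, choose $\iota(j)\in l_j$ for every leaf. Then $S(\iota)$
consists of $L_0(F_{\iota(0)})$ and the sets
$L_j(F_{\iota(j)})\setminus\{q_j\}$. These $4d+5$ points affinely span~$A$,
which has dimension $4d+4$, so they are affinely independent. The form
therefore has rank $4d+5$, and this gives $|X|\ge4d+5$.

Suppose $|X|=4d+5$. Then the points of~$X$ are distinct, and every function
on~$X$ is the restriction of an affine function. Consider the quadratics
$$a(y_j)\,b(y_k)\quad(1\le j<k),\qquad a(y_j)\,b(y_0+c_j)\quad(j\ge1),$$
with $a$ and~$b$ linear. Their common zero set is the union of the images
of $L_0,\dots,L_d$. If $q$ is one of them and $h$ is affine, then $X[qh]$
is a sum of visible moments, so $X[qh]=S(\iota)[qh]=0$. Since $h$ is an
arbitrary function on~$X$, we conclude that $q$ vanishes on~$X$.

Hence $X=S(G)$ for some~$G$, and by moving the points~$q_j$ between terms
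we may take $|G_j|$ odd for $j\ge1$. Testing against quadratics in~$y_j$
with no constant term shows that $G_j$ has the same moments of degree at
most~2 as~$F_1$ for $j\ge1$. The same then follows for~$G_0$ by
subtraction. By Lemma~\ref{lem:six} and~\eqref{eq:size}, each $G_j$ is one
of the~$F_i$ and \eqref{eq:constraint} holds. The converse follows
from~\eqref{eq:size}.
\end{proof}

\section{Hardness of computing the distance}
\label{sec:hard}

We start from the PCP theorem in the form given by Feige~\cite{Fei}. For
some $\epsilon_0>0$, it is NP-hard to distinguish satisfiable 3CNF formulas
from those in which every assignment violates at least an $\epsilon_0$
fraction of the clauses. This holds even if each variable occurs in exactly
five clauses and at most once in each.

Replace each variable by five copies joined by a cycle of five
implications. An assignment violating $t$ of the new clauses yields one
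violating at most $5t$ of the old clauses. So the gap problem stays hard,
with a smaller~$\epsilon_0$, for formulas~$\psi$ in which each clause has
two or three distinct variables, each variable occurs three times, and each
literal occurs at most twice.

Given such a~$\psi$, take one block for each clause, one for each variable,
and one for each occurrence of a variable in a clause. Arrange the blocks
into stars in two ways.
\begin{itemize}
\item Each clause is the center of a \emph{left} star whose leaves are its
occurrences. The $c_j$ are $12,13,23$ for a clause of length~3 and $12,34$
for a clause of length~2. All $l_j$ are~$12$. Each variable block forms a
left star with no leaves.
\item Each variable is the center of a \emph{right} star whose leaves are
its occurrences. The $c_j$ are taken from $12,13$ for positive occurrences
and from $45,46$ for negative ones. All $l_j$ are~$34$. Each clause block
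forms a right star with no leaves.
\end{itemize}
Every block lies in one left star and one right star. Two stars share at
most one block, and no star has more than four blocks.

Suppose $\psi$ is satisfiable. Give true variables state~1 and false
variables state~4. In each clause choose one true occurrence and give it
state~1. Give the other occurrences state~3, and give the clause a state
lying in all of their pairs~$c_j$. This satisfies every star.

Conversely, given any states, call a variable true if its state is 1, 2,
or~3. Suppose the left star of a clause and the right stars of its
variables are satisfied. The state of the clause misses some~$c_j$, so that
occurrence has its state in~$12$ and hence not in~$34$. The right star of
the corresponding variable then forces the literal to be true. So states
that satisfy all but $t$ stars give an assignment violating at most $3t$
clauses.

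We now define the coset. Let $V=\F_2^m$ have four coordinates for each
block and one further coordinate~$z_v$, the \emph{label}, for each
star~$v$. Let $A_v$ be the flat on which $z_v=1$ and the other labels and
all blocks outside~$v$ vanish. For an assignment~$\iota$ of states to all
blocks, let $S_v(\iota)\subseteq A_v$ be the set from
Section~\ref{sec:stars}, and put
$$X(\iota)=\bigcup_vS_v(\iota).$$
Changing the state of one block changes $X(\iota)$ by two parallel
3-dimensional flats, one in each star containing the block. These flats
have the same syndrome. Therefore \emph{the syndrome of $X(\iota)$ does not
depend on~$\iota$}, and we can compute it from~$\psi$ using any assignment.

Let $N_v=4d+5\le17$ for a star~$v$ with $d$ leaves, and let
$N_0=\sum_vN_v$.

\begin{theorem}
\label{thm:gap}
If $\psi$ is satisfiable, then $w(X(\iota))=N_0$. There is an absolute
constant $c>0$ such that, if every assignment violates at least $t$ clauses
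of~$\psi$, then $w(X(\iota))\ge N_0+ct$.
\end{theorem}

A satisfying assignment gives a set of size $N_0$ by~\eqref{eq:size}. For
the lower bound, we show that any set of size $N_0+K$ in the coset looks
like a satisfied star at all but $O(K)$ of the stars. The details are in
the Appendix.

\begin{theorem}
\label{thm:main}
There is an $\epsilon>0$ such that, for every fixed $s\ge4$, it is NP-hard
to approximate the distance from a given polynomial to $\RM(m-s,m)$ within
a factor of $1+\epsilon$. Deciding whether this distance is at most a given
integer is NP-complete.
\end{theorem}

\begin{proof}
Since $N_0$ is at most a constant times the number of clauses,
Theorem~\ref{thm:gap} gives the hardness for $s=4$. If $f$ is regarded as a
polynomial in one more variable, its distance to $\RM(r,m+1)$ is exactly
twice its distance to $\RM(r,m)$. Applying this $s-4$ times gives the
general case. Every coset has a member whose weight is at most the
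codimension of the code, so a minimum-weight member can be listed and
checked in polynomial time. Thus the decision problem is in~NP.
\end{proof}

Consider an $m$-qubit circuit of CNOT gates and powers of~$T$. Each phase
gate acts on a parity of the inputs, which is a nonzero point of~$\F_2^m$.
Let $X$ be the set of parities whose total exponent is odd. Amy and
Mosca~\cite{AM} proved that the least number of odd powers of~$T$ in an
equivalent circuit of this kind, the \emph{$T$-count}, is the distance from
$X$ to $\RM(m-4,m)$ with the coordinate at the origin deleted. This is
$w(X)$ or $w(X)-1$. Every list of nonzero points arises from a circuit of
polynomial size, so we get:

\begin{corollary}
\label{cor:T}
For some $\epsilon>0$, it is NP-hard to approximate the $T$-count of a
CNOT$+T$ circuit within a factor of $1+\epsilon$.
\end{corollary}

\section{Cocubic polynomials}
\label{sec:cocubic}

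The sets in the preceding section are not cocubic, since their moments of
degree~2 do not vanish. We cancel these moments by adding a random set of
points in more variables. The difficulty is to show that the new points
cannot be rearranged so as to help with the old ones.

Let $Y\subseteq V_0=\F_2^k$ have odd size~$K$. Let $V=V_0\oplus\F_2^n$ and
$N=K+2n$. List the points of~$Y$, followed by two copies of each standard
basis vector of~$\F_2^n$. Evaluating an affine function~$a$ on this list
gives a vector $a^\circ\in\F_2^N$.

Since $N$ is odd, $\F_2^N$ is the orthogonal sum of the span of the
all-ones vector~$\one$ and the space of even-weight vectors, which is
symplectic. Let $O$ be a uniformly random isometry of the latter, extended
to fix~$\one$. It can be sampled by choosing a random symplectic basis.
Define a list $P=(p_1,\dots,p_N)$ of points of~$V$ by
$$a(p_i)=(Oa^\circ)_i\qquad\text{for all affine functions }a.$$
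Because $O$ preserves dot products, $P$ and~$Y$ have the same moments of
degree at most~2. So $Y+P$ has degree at most $m-3$, where $m=k+n$, and
clearly $w(Y+P)\le w(Y)+N$.

\begin{theorem}
\label{thm:pad}
There is an absolute constant~$C$ such that, if $n\ge CK^2$, then with
probability at least $9/10$ we have $w(Y+P)=w(Y)+N$.
\end{theorem}

The idea is that the ranks of the slices nearly determine the absolute
values of the Fourier coefficients of any short member of the coset. This
forces the member to contain most of a translate of~$P$, and then
Proposition~\ref{prop:merge} gives the exact count. The proof is in the
Appendix.

\begin{corollary}
\label{cor:cocubic}
Computing the distance from a cocubic polynomial to $\RM(m-4,m)$ is NP-hard
under randomized reductions. So is computing the $T$-count of a circuit of
CCZ gates, in the CNOT$+T$ model.
\end{corollary}

\begin{proof}
Let $Y$ be the set $X(\iota)$ of Section~\ref{sec:hard}, with the origin
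added if necessary to make its size odd. This changes $w$ by at most~1.
Taking a bounded number of disjoint copies of~$\psi$, we may assume that
$w(Y)\le N_0+1$ in the satisfiable case and $w(Y)>N_0+1$ in the other case.
In the first case we always have $w(Y+P)\le N+N_0+1$. In the second case
this inequality fails with probability at least $9/10$.

A CCZ gate on qubits $a,b,c$ corresponds to the nonzero points of the
subspace spanned by those three basis vectors. The syndrome of that
subspace is nonzero only on the monomial $x_ax_bx_c$. So each nonzero
cocubic coset corresponds to a circuit of at most $\binom m3$ such gates.
Its $T$-count is exactly $w-1$, because a minimum-weight member can be
translated to contain the origin.
\end{proof}

\begin{remark}
If every true lower bound on the distance had a polynomial-size proof that
could be checked in polynomial time, then Theorem~\ref{thm:main} would give
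$\mathrm{NP}=\mathrm{coNP}$. If this held only for cocubic polynomials, the
reduction above would still give $\mathrm{coNP}\subseteq\mathrm{AM}$.
\end{remark}

\section{Certificates}
\label{sec:cert}

We now turn to the certificates of~\cite{DMT}, with no restriction on their
size. Let $f$ be cocubic, and write $g=f+\sum_Mc_MM$, where $M$ runs over
the monomials of degree $m-4$.

\begin{definition}[{\cite{DMT}}]
A \emph{level-$k$ certificate} for~$f$ is a list of triples. Each triple
consists of a system of affine equations in the~$c_M$, quadratics
$q_1,\dots,q_k$, and linear functionals $r_1,\dots,r_k$ of the coefficients
of degree $m-2$. The requirements are:
\begin{enumerate}
\item the parts of degree $m-2$ of $x_1f,\dots,x_mf$ are linearly
independent;
\item $\deg(q_jf)\le m-2$;
\item $\deg(q_iq_jg)<m$ for $i<j$ when the equations hold;
\item $r_j(x_if)=0$;
\item $r_j(q_jg)=1$, and $r_j(q_ig)=0$ for $i<j$, when the equations hold;
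\item every choice of the $c_M$ satisfies the equations of some triple.
\end{enumerate}
\end{definition}

It is shown in~\cite{DMT} that such a certificate implies
$w(f)\ge2m+2k+2$.

For any polynomial~$g$, let $R(g)$ be the rank of the bilinear form
$B_g(p,q)=g[pq]$ on $\RM(2,m)$. Let $\mu(f)$ be the minimum of $R(g)$ over
$g\in f+\RM(m-4,m)$.

\begin{proposition}
\label{prop:rank}
Let $f$ be cocubic and satisfy requirement~1. Then $f$ has a level-$k$
certificate if and only if $\mu(f)\ge2m+2k$. In particular, the best lower
bound that a certificate can prove is $\mu(f)+2$.
\end{proposition}

\begin{proof}
The form $B_g$ depends only on $f$ and the~$c_M$. It is alternating, since
$B_g(q,q)=g[q]=0$, and the affine functions are mutually orthogonal.
Requirement~2 says that $q_j$ is orthogonal to all affine functions. For
any~$q$ with this property, $B_g(q,x_ax_b)$ is the coefficient in~$qg$ of
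the monomial complementary to $x_ax_b$. So the part of $qg$ of degree $m-2$
and the functional $B_g(q,\cdot)$ determine each other linearly.

Consequently, for a given~$g$, there are $r_j$ making requirements 1--5
hold exactly when $x_1,\dots,x_m,q_1,\dots,q_k$ are mutually orthogonal and
independent modulo the radical of~$B_g$. In a symplectic space of
dimension~$R$, all maximal isotropic subspaces have dimension~$R/2$. So
suitable $q_j$ exist if and only if $R(g)\ge2(m+k)$. If this holds for
every~$g$, we get a certificate by using one triple for each choice of
the~$c_M$.
\end{proof}

To produce certificates of high level we need one outside
result~\cite{AKZ,Lam}, which bounds slice rank by analytic rank. It says
that there is an absolute constant~$C_0$ with the following property. Let
$\beta\colon A\times A\to W$ be a bilinear map of $\F_2$-spaces that
vanishes on at least a $2^{-t}$ fraction of pairs. Then there are subspaces
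$A_1,A_2\subseteq A$ and $W_0\subseteq W$ with
$$\beta(A_1,A_2)\subseteq W_0,\qquad
\operatorname{codim}A_1+\operatorname{codim}A_2+\dim W_0\le C_0(t+1).$$

\begin{theorem}
\label{thm:high}
All but an $o(1)$ fraction of the cosets of $\RM(m-4,m)$ in $\RM(m-3,m)$
have a certificate of level $\lfloor m^{4/3}/20\rfloor$.
\end{theorem}

\begin{proof}
Let $A$ be the space of linear functions. The coset of~$f$ is determined by
the alternating form $f[abc]$ on~$A$. Requirement~1 fails only if some
nonzero $a\in A$ gives the zero slice, which has probability at most
$2^{m-\binom{m-1}2}$. By Proposition~\ref{prop:rank}, it is enough to show
that few cosets contain a~$g$ with $R(g)\le R=m^{4/3}/8$. We do this by
giving such cosets a short description.

Let $Q$ be $\RM(2,m)$ modulo the radical of~$B_g$, so that $\dim Q\le R$.
All products below are taken in~$Q$. Put $u=\lceil\sqrt{2R}\,\rceil$, and
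choose $a_0,\dots,a_u,b_0,\dots,b_u\in A$ independently and uniformly. At
most $R$ of the $(u+1)^2$ products $a_ib_j$ lie outside the span of the
others. By symmetry, $a_0b_0$ lies in the span of the others with
probability at least~$1/2$. Fix the $a_i$ and~$b_j$ with $i,j\ge1$ so that
this remains true over the choice of $a_0,b_0$, and let $E$ be the span of
their $u^2$ products.

When $a_0b_0$ is in the span of the others, we have
$(a_0+a')(b_0+b')\in E$ for some $a'\in\langle a_1,\dots,a_u\rangle$ and
$b'\in\langle b_1,\dots,b_u\rangle$. Hence a random product $ab$ lies
in~$E$ with probability at least $2^{-2u-1}$. Apply the result quoted above
to the product map into $Q/E$. Since Boolean functions satisfy
$c=c\cdot c$, every $c\in A_1\cap A_2$ has its image in~$W_0$. Therefore
the subspace $A'$ of those $c\in A$ whose image lies in~$E$ has
codimension~$O(u)$.

For $c\in A'$, write $c=\sum\lambda_{ij}(c)\,a_ib_j$ in~$Q$. Then, for all
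$a,b\in A$,
$$f[abc]=B_g(ab,c)=\sum_{i,j}\lambda_{ij}(c)\,B_g(aa_i,bb_j).$$
So the coset is determined by:
\begin{itemize}
\item the Gram matrix of a basis of~$Q$, which takes $R^2$ bits;
\item the vectors $x_la_i$ and $x_lb_j$ in~$Q$, which take $2umR$ bits;
\item a basis of~$A$ extending one of~$A'$, and the $\lambda_{ij}$ on the
latter, which take $m^2+mu^2$ bits;
\item the slices at the remaining basis vectors, which take $O(um^2)$ bits.
\end{itemize}
The total is $(1/8+o(1))m^3$ bits, whereas there are $2^{\binom m3}$
cosets.
\end{proof}

Certificates nevertheless do not always reach the true distance. Our
example starts from the inverse function, and its lower bound uses the
coding argument of Brown and Dobkin~\cite{BD}.

\begin{lemma}
\label{lem:inverse}
Define $h$ on $\F_{2^k}$ by $h(x)=\Tr(x^{-1})$ for $x\ne0$ and $h(0)=1$.
For all large~$k$, we have $R(h)\le3k+1$ and $w(h)>7k/2$.
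\end{lemma}

\begin{proof}
For $e>0$, the sum $\sum_xh(x)x^e$ is~1 if $e$ is congruent to a power of~2
modulo $2^k-1$, and is~0 otherwise. After extending scalars, $\RM(2,k)$ has
as a basis the monomials~$x^e$ in which $e$ has at most two binary ones.

Suppose $B_h(x^e,x^{e'})\ne0$, where $e$ has two ones. Then the at most
four ones of $e$ and~$e'$ combine into a single one by cyclic carries. They
must therefore lie in three cyclically consecutive positions. So every
nonzero row of the Gram matrix is indexed by 0 or by a cyclic shift of 1,
3, or~5, and $R(h)\le3k+1$.

The same formula shows that the slice at $\Tr(zx)$ takes the value
$$\Tr(zab^2+za^2b+z^2ab)=\Tr\bigl(b^2(za+z^4a^2+z^2a^4)\bigr)$$
on the pair $\Tr(ax),\Tr(bx)$. For $z\ne0$, at most four values of~$a$ make
this vanish for all~$b$, so the slice has rank at least $k-2$. Hence, if
$X$ has the syndrome of~$h$, the linear functions restricted to~$X$ form a
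code of length~$|X|$, dimension~$k$, and minimum distance at least $k-2$.

If $|X|\le7k/2$ for arbitrarily large~$k$, we get codes whose rate and
relative distance both tend to~$2/7$. But by~\cite{MRRW}, the asymptotic
rate at relative distance~$\delta$ is at most
$H_2\bigl(1/2-\sqrt{\delta(1-\delta)}\bigr)$, where $H_2$ is the binary
entropy. At $\delta=2/7$ this is less than $0.28<2/7$.
\end{proof}

\begin{theorem}
\label{thm:insufficient}
For every~$t$ there is a cocubic polynomial~$f$ satisfying requirement~1
whose distance to $\RM(m-4,m)$ exceeds every bound provable by a
certificate by at least~$t$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:pad} to the support of~$h$, which has odd size, and
let $f=h+P$. Then $w(f)>N+7k/2$. Each point of~$P$ adds a form of rank~1
to~$B_h$, so $\mu(f)\le N+3k+1$. Taking $k$ large gives
$w(f)\ge\mu(f)+2+t$.

If requirement~1 fails, then the slice at some nonzero linear function~$a$
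vanishes. A linear projection onto the hyperplane $a=0$ then preserves the
syndrome. Passing to this hyperplane leaves $w$ unchanged and does not
increase~$\mu$. After repeating this until requirement~1 holds, we apply
Proposition~\ref{prop:rank}.
\end{proof}

\section{Conclusion and open questions}

Assuming $\mathrm{P}\ne\mathrm{NP}$, the distance to $\RM(m-s,m)$ can be
computed in polynomial time exactly when $s\le3$, and neither this distance
for $s\ge4$ nor the $T$-count of CNOT$+T$ circuits has a polynomial-time
approximation scheme. For cocubic polynomials, certificates can prove
superlinear lower bounds, but they do not always prove the best one.

Our result for cocubic polynomials is weaker than the general one: the
reduction is randomized and gives no approximation gap. Can either
restriction be removed?

By counting, almost every cocubic polynomial has distance $\Omega(m^2)$,
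while Theorem~\ref{thm:high} reaches only $m^{4/3}$. Is $\mu(f)$ always
within a constant factor of~$w(f)$? The certificates we construct are
exponentially long and the polynomials are not explicit. An explicit family
with superlinear distance would give explicit tensors of superlinear rank,
and we have not found one. Our results also leave the asymptotic value of
the covering radius of $\RM(m-4,m)$ undetermined.

\appendix
\section{Appendix: Proofs of Theorems \ref{thm:gap} and \ref{thm:pad}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix any assignment~$\iota$, and let $X$ be a set with the syndrome of
$X(\iota)$ and of size $N_0+K$. We show that $K\ge0$ and that some
assignment of states satisfies all but $O(K)$ stars. Here $O(K)$ means at
most an absolute constant times~$K$. By Section~\ref{sec:hard}, this proves
the theorem.

\medskip
\emph{Step 1: the two halves.}
Stars on the same side use disjoint coordinates. So, by
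Lemma~\ref{lem:star},
\begin{equation}
\label{eq:slicerank}
\text{the slice at }\sum_{v\in\mathcal G}z_v\text{ has rank }
\sum_{v\in\mathcal G}N_v
\end{equation}
for any set~$\mathcal G$ of stars on one side. Let $u$ be the sum of the
left labels. On $X(\iota)$, the function $1+u$ is the sum of the right
labels. Split $X$ into $X_L$, where $u=1$, and $X_R$, where $u=0$. Let
$N_L$ and~$N_R$ be the sums of~$N_v$ over the two sides.

By~\eqref{eq:slicerank}, the affine functions span a space of dimension at
least~$N_L$ on~$X_L$, and at least~$N_R$ on~$X_R$. Thus $K\ge0$. Let
$\mathcal E_L$ and~$\mathcal E_R$ be the orthogonal complements of these
two spaces among all functions on the respective halves. Then
$\dim\mathcal E_L+\dim\mathcal E_R\le K$.

For a left star~$v$ and an affine function~$a$, we have
$X[(1+u)z_va]=0$, as can be seen on $X(\iota)$. So the restriction of~$z_v$
to~$X_R$ lies in~$\mathcal E_R$. The same holds with the sides exchanged.
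Choosing bases among these restrictions, we find a set~$\mathcal B$ of at
most $K$ stars with the following property. For each $v\notin\mathcal B$,
adding to $z_v$ some labels of stars in~$\mathcal B$ on the same side gives
a function~$\tilde z_v$ that vanishes on the opposite half of~$X$.

The \emph{kept coordinates} are the $\tilde z_v$ with $v\notin\mathcal B$,
together with the coordinates of blocks lying in no star of~$\mathcal B$.
Let $\pi$ be the linear map that they define. The \emph{coordinates of~$v$}
are $\tilde z_v$ and the kept coordinates in the blocks of~$v$. For
$v\notin\mathcal B$, the flat $\pi A_v$ is the set on which $\tilde z_v=1$
and all kept coordinates other than those of~$v$ vanish.

\medskip
\emph{Step 2: all but $O(K)$ points of $X$ map into the flats $\pi A_v$,
$v\notin\mathcal B$.}
By symmetry it is enough to treat~$X_L$. Consider the products
$\tilde z_va$, where $v\notin\mathcal B$ is a left star and $a$ is a kept
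coordinate that is not a coordinate of~$v$. Such a product vanishes
on~$X_R$. It also vanishes on $A_{v'}$ for $v'\notin\mathcal B$, and it is
constant on $A_b$ for $b\in\mathcal B$. So the functional
$$h\mapsto X_L[\tilde z_vah]=X(\iota)[\tilde z_vah]$$
on affine functions lies in the span of the functionals
$h\mapsto X(\iota)[z_bh]$ with $b\in\mathcal B$. Hence the products span a
space of dimension at most $|\mathcal B|+\dim\mathcal E_L\le2K$ on~$X_L$.

Choose a basis among these products, and let $\mathcal B'$ be the set of
the at most $2K$ stars~$v$ that it uses. If $\tilde z_v(x)=0$ for all
$v\in\mathcal B'$, then all the products vanish at~$x$. If in addition
$\tilde z_v(x)=1$ for some left star $v\notin\mathcal B$, then
$\pi x\in\pi A_v$. It remains to bound the two kinds of exceptions.

Let $z$ be any sum of functions $\tilde z_v$ with $v\in\mathcal B'$.
By~\eqref{eq:slicerank}, the slice at~$z$ has rank at most $51K$. On the
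other hand, $z$ vanishes on~$X_R$, and the affine functions have
codimension at most~$K$ on~$X_L$. So this rank is at least the size of the
support of~$z$ in~$X$, minus~$2K$. The support therefore has at most $53K$
points. A random such~$z$ is nonzero on half of the union of the supports
on average, so the union has at most $106K$ points.

Now let $z$ be the sum of $\tilde z_v$ over all left stars
$v\notin\mathcal B$. Its slice has rank at least $N_L-17K$, so $z=1$ on at
least that many points of~$X_L$. Since $|X_L|\le N_L+K$, at most $18K$
points of $X_L$ have all of these $\tilde z_v$ equal to zero.

\medskip
\emph{Step 3: the exceptional points affect only $O(K)$ stars.}
For $v\notin\mathcal B$, let $X_v$ be the multiset of the points of $\pi X$
in $\pi A_v$. For a polynomial~$p$ of degree at most~3 in the kept
coordinates, put
$$\delta(p)=\sum_{v\notin\mathcal B}\bigl(X_v[p]+(\pi S_v(\iota))[p]\bigr).$$
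Since $X$ and $X(\iota)$ have the same syndrome, $\delta(p)$ is also the
sum of~$p$ over $O(K)$ fixed points. These are the images of the exceptions
in Step~2 and of the points of $S_b(\iota)$ for $b\in\mathcal B$.

Call $v\notin\mathcal B$ \emph{defective} if $\delta$ is nonzero on some
nonconstant monomial of degree at most~3 in the coordinates of~$v$. Write
this monomial as $a_vq_v$, where $a_v$ is a coordinate and $q_v$ is a
monomial of degree 1 or~2. (For a single coordinate, use $a=a\cdot a$.)

Say that two stars are adjacent if they share a block. This graph has
degree at most~4, so a constant fraction of the defective stars can be
chosen at mutual distance at least~3. For distinct chosen stars $v,v'$, the
product $a_vq_{v'}$ vanishes on all the flats, so $\delta(a_vq_{v'})=0$.
Thus $(\delta(a_vq_{v'}))_{v,v'}$ is an identity matrix. It is also a sum
of $O(K)$ matrices of rank at most~1. Hence only $O(K)$ stars are
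defective.

\medskip
\emph{Step 4: reading off the states.}
Let $v$ be a star that is not in~$\mathcal B$, not adjacent
to~$\mathcal B$, and not defective. All but $O(K)$ stars are of this kind.
All blocks of~$v$ are kept, so we may identify $\pi A_v$ with~$A_v$.

Multiples of~$\tilde z_v$ vanish on the other flats. So do the mixed
monomials of~$v$, because two stars share at most one block. Therefore
$X_v$ has the same visible moments as $S_v(\iota)$, and
Lemma~\ref{lem:star} gives $|X_v|\ge N_v$. These stars account for
$N_0-O(K)$ in the sum defining~$N_0$, and $|X|=N_0+K$. So all but $O(K)$ of
them have $|X_v|=N_v$; call those \emph{tight}. By Lemma~\ref{lem:star}, a
tight star has $X_v=S_v(\iota_v)$ for an assignment~$\iota_v$ that
satisfies it.

Suppose both stars $v,v'$ containing a block~$e$ are tight, and let $p$ be
a cubic monomial in the coordinates of~$e$. Only $v$ and~$v'$ contribute
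to~$\delta(p)$. The set $X_v+S_v(\iota)$ is a sum of 3-dimensional flats,
at most one for each block, and only the flat for~$e$ can contribute. So
the contribution of~$v$ is $F_{\iota_v(e)}[p]+F_{\iota(e)}[p]$, and
similarly for~$v'$. Now $\delta(p)=0$ gives
$F_{\iota_v(e)}[p]=F_{\iota_{v'}(e)}[p]$. The six sets $F_i$ have different
syndromes, so $\iota_v(e)=\iota_{v'}(e)$.

The assignments $\iota_v$ of the tight stars are therefore consistent. Any
common extension of them satisfies all but $O(K)$ stars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pad}]
In this proof, $o(1)$ denotes a quantity that tends to~0 as $C\to\infty$,
uniformly in $Y$ and~$n$. Note that $K/\sqrt N=o(1)$.

Let $\mathcal D\subseteq\F_2^N$ consist of the evaluations on~$P$ of the
linear functions vanishing on~$V_0$. Then $\mathcal D=O\mathcal D^\circ$,
where $\mathcal D^\circ$ is spanned by the indicator vectors of the $n$
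repeated pairs. So $\mathcal D$ is self-orthogonal of dimension~$n$, and
$\mathcal D^\perp$ is the space of linear dependencies among the~$p_i$
modulo~$V_0$.

For a linear function~$z$ on~$V$, let $S_z$ be the smaller of the index
sets $\{i:z(p_i)=0\}$ and $\{i:z(p_i)=1\}$. Let $\Delta(z)$ be the
dimension of the space of vectors in~$\mathcal D^\perp$ supported on~$S_z$.

\medskip
\emph{Step 1: two properties of $P$.}
We claim that the following hold with probability at least $9/10$.
\begin{itemize}
\item[(a)] Any $N/10$ or fewer of the $p_i$ are linearly independent
modulo~$V_0$.
\item[(b)] For a uniformly random~$z$, we have $\E_z\Delta(z)^2=O(K^2)$.
\end{itemize}

A fixed vector other than $0$ and~$\one$ lies in~$\mathcal D^\perp$ with
probability at most~$2^{-n}$, since the symplectic group is transitive on
nonzero vectors. There are at most $2^{0.47N}$ vectors of weight at most
$N/10$, and $n\ge0.49N$. So (a) fails with probability~$o(1)$.

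For (b), fix~$z$. If $z^\circ\in\{0,\one\}$, then $\Delta(z)=0$. Otherwise
condition on $\zeta=Oz^\circ$, which determines~$S_z$. Let $v$ lie outside
$\langle\one,\zeta\rangle$. By Witt's theorem for symplectic spaces,
$O^{-1}v$ is uniform among the vectors outside
$\langle\one,z^\circ\rangle$ having prescribed dot products with $\one$
and~$z^\circ$. There are at least $2^{N-3}$ such vectors, while
$(\mathcal D^\circ)^\perp$ has $2^{N-n}$ elements. So
$v\in\mathcal D^\perp$ with probability at most $2^{3-n}$.

Since $|S_z|\le n+K/2$, we get
$\E_O2^{\Delta(z)}\le4+2^{3+K/2}\le2^{K+4}$. Hence $\Delta(z)\ge K+4+t$
has probability at most~$2^{-t}$, and $\E_O\Delta(z)^2=O(K^2)$. Averaging
over~$z$ and applying Markov's inequality gives (b) with probability at
least $19/20$.

From now on fix~$P$ satisfying (a) and~(b), and let $X$ be a set of minimum
size with the syndrome of $Y+P$. Then $|X|\le N+K$.

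\medskip
\emph{Step 2: Fourier coefficients.}
Put
$$\alpha(z)=\sum_{x\in X}(-1)^{z(x)},\qquad
\beta(z)=\sum_{i=1}^N(-1)^{z(p_i)}.$$
With $z$ uniformly random, $\E\alpha^2=|X|$ and $\E\beta^2=N$.

The moments of $X$ of degree at most~2 vanish, so its slices at $z$ and
$1+z$ are equal. Their rank is therefore at most $(|X|-|\alpha|)/2$. On
linear functions vanishing on~$V_0$, this slice is the dot product on the
restriction of $\mathcal D$ to~$S_z$, which has codimension~$\Delta(z)$.
So its rank is at least $|S_z|-2\Delta(z)$, where $|S_z|=(N-|\beta|)/2$.
Together these bounds give
\begin{equation}
\label{eq:fourier}
|\alpha|\le|\beta|+|X|-N+4\Delta.
\end{equation}
Averaging~\eqref{eq:fourier} shows that $|X|\ge N-O(\sqrt N)$.

Let $\gamma=|\beta|+K+4\Delta$. Then $0\le|\alpha|\le\gamma$
by~\eqref{eq:fourier}, and so
$$\E(\gamma-|\alpha|)^2\le\E\gamma^2-\E\alpha^2=O(K\sqrt N)=o(1)N.$$
Since $\E(\gamma-|\beta|)^2=O(K^2)$, it follows that
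$\E(|\alpha|-|\beta|)^2=o(1)N$.

By (a), any six of the~$p_i$ are linearly independent. Hence
$\E\beta^4=3N^2-2N$ and $\E\beta^6\le15N^3$. Using
$\alpha^2\ge\beta^2-2|\beta|\cdot\bigl||\alpha|-|\beta|\bigr|$ and the
Cauchy--Schwarz inequality, we obtain
\begin{equation}
\label{eq:energy}
\E\,\alpha^2\beta^2\ge(3-o(1))N^2.
\end{equation}

\medskip
\emph{Step 3: $X$ contains most of a translate of~$P$.}
Join distinct points $x,x'\in X$ by an edge if $x+x'=p_i+p_j$ for some
$i\ne j$. The pair $\{i,j\}$ is then unique, by~(a). The left side
of~\eqref{eq:energy} counts the solutions of $x+x'=p_i+p_j$, so it equals
$|X|N$ plus four times the number of edges. Since $|X|=(1+o(1))N$, all but
$o(1)N^2$ pairs of points of~$X$ are edges.

Choose an edge $x_0x_1$ whose ends have $(1-o(1))N$ common neighbors, and
renumber so that $x_1=x_0+p_1+p_2$. Because any six of the~$p_i$ are
independent, each common neighbor has the form $x_0+p_1+p_i$ or
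$x_0+p_2+p_i$ with $i>2$. Moreover, two neighbors of different forms are
joined only if they have the same~$i$. If the two forms occur $s_1$
and~$s_2$ times, then at least $s_1s_2-N$ pairs are not edges. So
$s_1s_2=o(1)N^2$, and one of $s_1,s_2$ is $(1-o(1))N$.

Thus some translate of~$X$ contains $(1-o(1))N$ points of~$P$. Translation
does not change the syndrome of~$X$, so we may assume that $X$ itself does.

\medskip
\emph{Step 4: the exact count.}
Let $J=P\setminus X$. For large~$C$ we have $|J|\le N/10$, so the points
of~$J$ are independent modulo~$V_0$ by~(a). The set $Z=X+P$ contains~$J$
and has the syndrome of~$Y$. Proposition~\ref{prop:merge} gives
$|Z|\ge w(Y)+2|J|$, and therefore
$$|X|=|Z|+N-2|J|\ge w(Y)+N.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ}
K.~Adiprasito, D.~Kazhdan, and T.~Ziegler,
On the Schmidt and analytic ranks for trilinear forms, arXiv:2102.03659.

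\bibitem{AM}
M.~Amy and M.~Mosca,
$T$-count optimization and Reed--Muller codes,
\emph{IEEE Trans. Inform. Theory} 65 (2019), 4771--4784.

\bibitem{BIJL}
M.~Bl\"aser, C.~Ikenmeyer, G.~Jindal, and V.~Lysikov,
Generalized matrix completion and algebraic natural proofs,
\emph{Proc. STOC} 2018.

\bibitem{BD}
M.~R. Brown and D.~P. Dobkin,
An improved lower bound on polynomial multiplication,
\emph{IEEE Trans. Computers} C-29 (1980), 337--340.

\bibitem{CH}
E.~T. Campbell and M.~Howard,
Unified framework for magic state distillation and multiqubit gate
synthesis with reduced resource cost,
\emph{Phys. Rev. A} 95 (2017), 022316.

\bibitem{DMT}
R.~Dougherty, R.~D. Mauldin, and M.~Tiefenbruck,
The covering radius of the Reed--Muller code $RM(m-4,m)$ in $RM(m-3,m)$,
\emph{IEEE Trans. Inform. Theory} 68 (2022), 560--571.

\bibitem{Fei}
U.~Feige,
A threshold of $\ln n$ for approximating set cover,
\emph{J. ACM} 45 (1998), 634--652.

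\bibitem{Has}
J.~H{\aa}stad,
Tensor rank is NP-complete,
\emph{J. Algorithms} 11 (1990), 644--654.

\bibitem{HC}
L.~E. Heyfron and E.~T. Campbell,
An efficient quantum compiler that reduces $T$ count,
\emph{Quantum Sci. Technol.} 4 (2019), 015004.

\bibitem{Lam}
A.~Lampert,
Slice rank and analytic rank for trilinear forms, arXiv:2404.19704.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane,
\emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{Maz}
A.~R. Mazumder,
Exact $T$-counts of CCZ layers from an isotropy bound, arXiv:2610.01024.

\bibitem{MRRW}
R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch,
New upper bounds on the rate of a code via the Delsarte--MacWilliams
inequalities,
\emph{IEEE Trans. Inform. Theory} 23 (1977), 157--166.

\bibitem{SL}
G.~Seroussi and A.~Lempel,
Maximum likelihood decoding of certain Reed--Muller codes,
\emph{IEEE Trans. Inform. Theory} 29 (1983), 448--450.

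\bibitem{Shi}
Y.~Shitov,
How hard is the tensor rank?, arXiv:1611.01559.

\bibitem{Swe}
J.~Swernofsky,
Tensor rank is hard to approximate,
\emph{Proc. APPROX/RANDOM} 2018.

\bibitem{vdWA}
J.~van de Wetering and M.~Amy,
Optimising quantum circuits is generally hard, arXiv:2310.05958.

\end{thebibliography}

\end{document}
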